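\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Searchable Menus, One Good at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A menu is searchable if greedy search leads every type to a best option. Yang and Dworczak characterize these menus by a nesting condition, and deduce that a seller of $n$ goods has an optimal searchable menu made of at most $n$ successive upgrades. We give short, self-contained proofs of both theorems. The characterization reduces to one inequality between signs. For the pricing theorem, we show that payments in a searchable menu are bounded by those of buyers who value a single good. Taking a concave envelope for each good then produces an upgrade menu directly, whether the original menu is finite or infinite. The argument does not need full support, and it also covers menus searched along a tree.

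\medskip
\noindent\textbf{Keywords:} Searchable menus, multidimensional screening, upgrade menus, concave envelopes
\end{abstract}

\section{Introduction}

A seller with one good can do no better than to post a price \citep{myerson}, while a seller with two may need infinitely many options \citep{ddt}. \citet{yd} show that a simple answer returns if the menu must be \term{searchable}: its options are arranged on a line, along which a buyer who cannot improve locally has already found a best option.

Their general result, Theorem~\ref{thm:char} below, says that searchability is equivalent to nestedness of the sets of types who gain from successive moves along the menu. Their leading economic result, Theorem~\ref{thm:goods} below, says that a seller of $n$ goods has an optimal searchable menu with at most $n$ increasing tiers, the last being the grand bundle. This paper proves both at full strength, starting from the definitions. We do not revisit their results on ordeals, taxation, or grids.

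The original proof of Theorem~\ref{thm:char} passes through two intermediate conditions and treats weak and strict comparisons separately. We record each comparison by its sign. Each of the three properties in the theorem then says that one pattern of signs, which we call a \term{dip}, never occurs.

The larger saving is in Theorem~\ref{thm:goods}. The original proof repairs a given finite menu in stages. It locates the outside option, makes prices increasing, determines the sign pattern of the allocation increments, removes the negative ones, and verifies searchability again using a corollary on regular environments. Infinite menus require a further argument, based on the theorems of Dini and Attouch.

We replace all of these stages by one construction. For each good $i$ separately, let $f_i(t)$ be the highest probability of receiving $i$ that an expected budget of $t$ can buy when the buyer randomizes over the menu. Now offer the bundle $f(t)-f(0)$ at price $t$, for $t$ on a fine grid. This is a searchable upgrade menu simply because each $f_i$ is concave and nondecreasing. Up to rounding, a buyer who values only one good pays at least as much as before. Searchability of the original menu is used just once, to pass from these buyers to all others (Lemma~\ref{lem:pay}). A linear program and a limit then finish the proof.

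\paragraph{Related Literature.} The only earlier proofs of the two theorems that we know are those of \citet{yd}, and we keep several of their ideas. Our proof of Theorem~\ref{thm:char} is a streamlining of theirs: the absence of dips restates condition (c) of their Lemma~1, and they also maximize on each side of a valley and telescope payoff differences. For Theorem~\ref{thm:goods}, they too test the menu on the zero type and on single-good types. The linear program in Step~2 and the enlargement of the first upgrade in Step~3 are theirs. What is new here is the payment bound and the envelope construction in Step~1.

The link between semi-strict quasi-concavity and the global optimality of local maxima is classical \citep{adsz}, and payoffs without dips are the single-plateau preferences of \citet{moulin}. \citet{zhang} studies a related local-improvement criterion for strategy-proof mechanisms. Counting revenue upgrade by upgrade is the demand-profile method of \citet{wilson}, and \citet{bbhs} give conditions under which upgrade pricing is optimal among all mechanisms. Convexifying a menu is a standard device; compare the canonical pricing function in \citet{hr} and \citet{bhn}. The latter paper also derives revenue bounds from a shape restriction on payments, in its case monotonicity. Our existence argument is a finite-dimensional version of the compactness and Fatou argument of \citet{hn}. No result from these works is used in the proofs.

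Section~\ref{sec:model} recalls the model. Section~\ref{sec:char} treats the characterization and Section~\ref{sec:goods} the pricing theorem. Section~\ref{sec:conclusion} notes two extensions. Complete proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

\paragraph{Preliminaries.} The model is that of \citet{yd}. An agent of type $\theta\in\Theta$ gets utility $u(x,\theta)\in\R$ from an outcome $x\in\mathcal X$. One outcome, the \term{outside option}, gives every type zero.

\paragraph{Menus.} A \term{menu} is a totally ordered set of outcomes $\M=\{x^s\}_{s\in S}$ containing the outside option. It is indexed in increasing order by a compact set $S\subseteq\R$, and $s\mapsto u(x^s,\theta)$ is upper semicontinuous for each $\theta$. A \term{submenu} is any subset with the inherited order. The menu \term{implements} $\chi:\Theta\to\M$ if $\chi(\theta)$ is a best option in $\M$ for every $\theta$.

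\paragraph{Searchability.} For $s\le t$ in $S$, the \term{interval} $[s,t]$ consists of the points of $S$ from $s$ to $t$. An interval $[l,h]$ with $l<h$ is a \term{neighborhood} of $s$ if $l<s<h$, or $s=l=\min S$, or $s=h=\max S$. A \term{local maximum} of a function on $S$ is a point that maximizes it on one of that point's neighborhoods. The menu is \term{searchable} if, for each $\theta$, all local maxima of $s\mapsto u(x^s,\theta)$ are global, and the global maxima form an interval.

\section{Characterization of Searchable Menus}\label{sec:char}

Given a finite ordered list of options $x^1,\dots,x^m$, put
\[
\mathcal H^k:=\{\theta:u(x^k,\theta)\ge u(x^{k-1},\theta)\},\qquad
\mathcal G^k:=\{\theta:u(x^k,\theta)>u(x^{k-1},\theta)\}.
\]
The list satisfies \term{incremental nesting} if $\mathcal H^2\supseteq\dots\supseteq\mathcal H^m$ and $\mathcal G^2\supseteq\dots\supseteq\mathcal G^m$.

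\begin{theorem}[\citealp{yd}, Theorem 1]\label{thm:char}
Searchability of a menu is equivalent to incremental nesting of all its finite submenus. For a finite menu, it is also equivalent to incremental nesting of the full menu alone.
\end{theorem}

\subsection{Proof Sketch of Theorem~\ref{thm:char}}

Fix a type and write $g(s):=u(x^s,\theta)$. Indices $s<t<r$, or the corresponding options, form a \term{dip} if
\begin{equation}\label{eq:dip}
g(t)\le g(s)\quad\text{and}\quad g(t)\le g(r),\quad\text{with at least one inequality strict.}
\end{equation}
With $\sgn$ taking values in $\{-1,0,1\}$, this is the same as
\begin{equation}\label{eq:sign}
\sgn\big(g(t)-g(s)\big)<\sgn\big(g(r)-g(t)\big).
\end{equation}
In \textbf{Step 1}, form \eqref{eq:dip} shows that a menu is searchable exactly when no type has a dip: the middle of a dip is a suboptimal point with a local maximum on each side. In \textbf{Step 2}, form \eqref{eq:sign} gives the same description of nesting, which asks that the signs of successive payoff changes never increase.

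\section{Multiple-Good Monopoly Pricing}\label{sec:goods}

Now an outcome is a pair $(q,p)\in[0,1]^n\times\R$ of allocation probabilities and a price, and the outside option is $(0,0)$. Types are vectors $\theta\in\R^n_+$, with utility $q\cdot\theta-p$. Their distribution $\mu$ has a density and finite first moments. Vectors are compared coordinatewise, $e_i$ is the $i$th unit vector, and $\one=(1,\dots,1)$ is the \term{grand bundle}.

If a menu implements a measurable $\chi$, write $P(\theta)$ for the price of $\chi(\theta)$. Type $0$ picks a cheapest option and every type can opt out, so $P(0)\le P(\theta)\le\one\cdot\theta$. Let $\OPT<\infty$ be the supremum of the revenue $\E[P]$ over all searchable menus and all such $\chi$. In an \term{upgrade menu}, $q$ is nondecreasing along the order; its \term{tiers} are the options other than $(0,0)$.

\begin{theorem}[\citealp{yd}, Theorem 2]\label{thm:goods}
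The revenue $\OPT$ is attained by a searchable upgrade menu that has at most $n$ tiers and allocates the grand bundle in its top tier.
\end{theorem}

The original statement also assumes that $\mu$ has full support, which we do not need.

\subsection{Proof Sketch of Theorem~\ref{thm:goods}}

We describe an upgrade by its price $w$ and by the vector $a$ of probabilities that it adds per dollar. A \term{ladder} is a finite list of such \term{rungs} $(w_k,a^k)\in(0,\infty)\times\R^n_+$ satisfying
\begin{equation}\label{eq:ladder}
a^1\ge a^2\ge\dots\ge a^m\qquad\text{and}\qquad\sum_{k=1}^m w_ka^k\le\one.
\end{equation}
It defines the upgrade menu with options $x^k=\sum_{j\le k}(w_ja^j,w_j)$, for $k=0,\dots,m$. Climbing rung $k$ changes the payoff of type $\theta$ by $w_k(a^k\cdot\theta-1)$. The sign of this change is nonincreasing in $k$, so the menu is searchable by Theorem~\ref{thm:char}. Outside the null set where some $a^k\cdot\theta$ equals $1$, the buyer climbs exactly the rungs with a positive sign. Hence the ladder earns
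\begin{equation}\label{eq:rev}
\sum_{k=1}^m w_k\,\mu(a^k\cdot\theta\ge1).
\end{equation}

The next lemma is all that we need to know about a general searchable menu.

\begin{lemma}[Payment bound]\label{lem:pay}
Let $P$ be the payment function of a searchable menu. If $\theta=\sum_{i=1}^n\lambda_i\eta^i$ for types $\eta^i$ and weights $\lambda_i\ge0$ with $\sum_i\lambda_i<1$, then $P(\theta)\le\max_iP(\eta^i)$.
\end{lemma}

\paragraph{Step 1.} Ladders approach $\OPT$. Given a searchable menu, we take as rungs the successive slopes of the envelope $f$ from the introduction. Concavity gives \eqref{eq:ladder} and bounds the payments of single-good types. Lemma~\ref{lem:pay}, with $\eta^i$ on the $i$th axis, extends the bound to every type.

\paragraph{Step 2.} At most $n$ rungs are needed. With the $a^k$ fixed, \eqref{eq:rev} is linear in the nonnegative weights $w_k$, and \eqref{eq:ladder} places only $n$ constraints on them.

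\paragraph{Step 3.} A limit of ladders with at most $n$ rungs attains $\OPT$. Adding all unallocated probability to its first rung turns the top tier into the grand bundle.

\section{Concluding Remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:goods} asks little of either the distribution or the menu. We close with one consequence for each.

\paragraph{General Distributions.} The density serves only to make ties negligible in \eqref{eq:rev} and to ensure that $\OPT>0$. If ties are broken in the seller's favor, \eqref{eq:rev} holds for any $\mu$. Theorem~\ref{thm:goods} then holds for every distribution with finite first moments, the point mass at $0$ being a trivial case.

\paragraph{Search on Trees.} \citet{yd} propose search along a tree as a topic for further work; single-peakedness on trees goes back to \citet{demange}. Place a finite menu on the vertices of a tree. Call it \term{tree-searchable} if, for every type, each option with no strictly better neighbor is optimal and the optimal options form a connected set. Lemma~\ref{lem:pay} survives, so branching is of no use to the seller.

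\begin{cor}\label{cor:tree}
In the setting of Section~\ref{sec:goods}, no tree-searchable menu earns more than the upgrade menu of Theorem~\ref{thm:goods}.
\end{cor}

\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:char}}

\paragraph{Step 1.} \emph{A menu is searchable if and only if no type has a dip.}

Suppose that the menu is searchable and $s<t<r$ is a dip. By compactness and upper semicontinuity, $g$ has a maximizer on $[\min S,t]$. Since $g(s)\ge g(t)$, we can choose it strictly below $t$, and it is then a local maximum. In the same way there is a local maximum strictly above $t$. Both are global maxima, hence so is $t$, contradicting \eqref{eq:dip}.

Conversely, suppose that searchability fails. If a suboptimal point lies between two global maxima, the three form a dip. Otherwise, some $s$ maximizes $g$ on a neighborhood while $g(r)>g(s)$ for some $r$. The endpoint $t$ of that neighborhood on the side of $r$ lies strictly between $s$ and $r$, and $g(t)\le g(s)<g(r)$. This is again a dip.

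\paragraph{Step 2.} \emph{Each nesting property holds if and only if no type has a dip.}

For a finite list and a type $\theta$, let $\sigma_k:=\sgn\big(u(x^k,\theta)-u(x^{k-1},\theta)\big)$. Then $\theta\in\mathcal H^k$ means $\sigma_k\ge0$, and $\theta\in\mathcal G^k$ means $\sigma_k=1$. So incremental nesting says that $\sigma_2\ge\dots\ge\sigma_m$ for every type, that is, by \eqref{eq:sign}, that no three consecutive options form a dip. Any three options are consecutive in the submenu that they form. This proves the first statement.

If a finite menu itself satisfies incremental nesting, then for all $s<t<r$,
\[
\sgn\big(g(t)-g(s)\big)\ \ge\ \sigma_t\ \ge\ \sigma_{t+1}\ \ge\ \sgn\big(g(r)-g(t)\big),
\]
because the sign of a sum lies between the smallest and the largest sign of its terms. So there is no dip. The converse is a case of the first statement. \qed

\subsection{Proof of Lemma~\ref{lem:pay}}

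Suppose that $x:=\chi(\theta)$ costs strictly more than every $y^i:=\chi(\eta^i)$. Type $0$ strictly prefers each $y^i$ to $x$ and has no dip, so all the $y^i$ lie on the same side of $x$. Let $y$ be the one nearest to $x$. Each $\eta^i$ weakly prefers $y$ to $x$, since otherwise $u(y,\eta^i)<u(x,\eta^i)\le u(y^i,\eta^i)$ would give her a dip. Thus the affine function $h:=u(y,\cdot)-u(x,\cdot)$ satisfies $h(\eta^i)\ge0$ and $h(0)>0$. Therefore
\[
h(\theta)=\sum_i\lambda_ih(\eta^i)+\Big(1-\sum_i\lambda_i\Big)h(0)>0,
\]
contradicting the optimality of $x$ for $\theta$. \qed

\subsection{Proof of Theorem~\ref{thm:goods}}

Section~\ref{sec:goods} showed that every ladder is a searchable upgrade menu with revenue \eqref{eq:rev}. In particular $\OPT>0$, since the single rung $(w,\one/w)$ earns a positive amount for small $w$.

\paragraph{Step 1.} \emph{The supremum of revenue over ladders is $\OPT$.}

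Fix $\varepsilon>0$ and a searchable menu $\M$, finite or infinite, with payment function $P$. For $t\ge0$ and $k=1,2,\dots$, define
\[
f_i(t):=\sup\{q_i:(q,p)\in\conv\M,\ p\le t\},\qquad
a^k:=\frac{f(k\varepsilon)-f((k-1)\varepsilon)}{\varepsilon}.
\]
The convex hull $\conv\M$ contains $(0,0)$, so each $f_i$ takes values in $[0,1]$. It is nondecreasing, and it is concave because $\conv\M$ is convex. Hence $a^1\ge a^2\ge\dots\ge0$ and $\sum_{k\le m}\varepsilon a^k=f(m\varepsilon)-f(0)\le\one$. So $(\varepsilon,a^k)_{k\le m}$ is a ladder for every $m$. We claim that
\begin{equation}\label{eq:key}
P(\theta)\ge k\varepsilon\quad\Longrightarrow\quad a^k\cdot\theta\ge1.
\end{equation}

First let $\theta=ve_i$ with $v>0$, and suppose that she chooses $(q,p)$ with $p\ge k\varepsilon$. Put $s:=(k-1)\varepsilon$. Her choice is also optimal in $\conv\M$, so
\[
vf_i(p)-p\ \ge\ vq_i-p\ \ge\ vf_i(s)-s.
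\]
Rearranging and using concavity,
\[
1\ \le\ v\,\frac{f_i(p)-f_i(s)}{p-s}\ \le\ va^k_i,
\]
which is \eqref{eq:key} for this type.

Now let $\theta$ be any type with $a^k\cdot\theta<1$. Choose numbers $b_i>a^k_i$ with $b\cdot\theta<1$, and put $\eta^i:=e_i/b_i$. Since $a^k\cdot\eta^i<1$, the case just proved gives $P(\eta^i)<k\varepsilon$. As $\theta=\sum_i(b_i\theta_i)\eta^i$, Lemma~\ref{lem:pay} gives $P(\theta)<k\varepsilon$. This proves \eqref{eq:key}.

Every real number $p$ satisfies $p\le\varepsilon+\sum_{k\ge1}\varepsilon\,\I\{p\ge k\varepsilon\}$, where $\I$ denotes an indicator. By \eqref{eq:key},
\[
\E[P]\ \le\ \varepsilon+\sum_{k\ge1}\varepsilon\,\mu(a^k\cdot\theta\ge1).
\]
By \eqref{eq:rev}, each partial sum of the series is the revenue of a ladder. Since $\varepsilon$ is arbitrary, $\E[P]$ is at most the supremum over ladders.

\paragraph{Step 2.} \emph{For every ladder, some ladder with at most $n$ rungs earns at least as much.}

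Delete the rungs with $a^k=0$, which earn nothing, and hold the remaining $m$ vectors $a^k$ fixed. The set $\{w\in\R^m_+:\sum_kw_ka^k\le\one\}$ is a bounded polytope, so the linear function \eqref{eq:rev} is maximized at a vertex. At a vertex, at least $m$ of the $m+n$ constraints bind. Hence at least $m-n$ of the weights vanish. Delete those rungs.

\paragraph{Step 3.} \emph{Some ladder with at most $n$ rungs attains $\OPT$ and ends at the grand bundle.}

By Steps 1 and 2, there is a sequence of ladders with at most $n$ rungs whose revenues tend to $\OPT$. Write $d^k:=w_ka^k$. Pass to a subsequence along which the number of rungs is constant and each $(d^k,w_k)$ converges to some $(\bar d^k,\bar w_k)$ in the compact space $[0,1]^n\times[0,\infty]$. Rung $k$ earns the expectation of
\[
\varphi_k(\theta):=w_k\,\I\{d^k\cdot\theta\ge w_k\}\ \le\ \one\cdot\theta.
\]
If $\bar w_k\in\{0,\infty\}$, then $\varphi_k\to0$ pointwise, and we discard the rung. Otherwise $a^k\to\bar a^k:=\bar d^k/\bar w_k$ and $\limsup\varphi_k(\theta)\le\bar w_k\,\I\{\bar a^k\cdot\theta\ge1\}$. The retained rungs $(\bar w_k,\bar a^k)$, renumbered in order, inherit \eqref{eq:ladder}. Since $\one\cdot\theta$ is integrable, Fatou's lemma applied to each $\one\cdot\theta-\varphi_k$ shows that this ladder earns at least $\OPT$. It has a first rung because $\OPT>0$.

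Finally, add the nonnegative vector $(\one-\sum_k\bar w_k\bar a^k)/\bar w_1$ to $\bar a^1$. This preserves \eqref{eq:ladder}, does not lower \eqref{eq:rev}, and makes the top allocation equal to $\one$. \qed

\subsection{Proof of Corollary~\ref{cor:tree}}

No type has a dip along a path of the tree. Indeed, suppose that $x,y,z$ form one, and remove $y$. The best options in the components containing $x$ and $z$ are at least as good as $y$, so they have no strictly better neighbor and are optimal. By connectedness $y$ is optimal too, contradicting \eqref{eq:dip}.

Now repeat the proof of Lemma~\ref{lem:pay}. Since type $0$ has no dip, the $y^i$ all lie in one component of the tree with $x$ removed. Take $y$ to be the neighbor of $x$ in that component. As before, each $\eta^i$ weakly prefers $y$ to $x$. Type $0$ strictly prefers $y$ to $x$, since otherwise $y^1,y,x$ would be a dip for her. So the conclusion of Lemma~\ref{lem:pay} holds. Step~1 of the proof of Theorem~\ref{thm:goods} uses the searchability of $\M$ only through that lemma, and hence gives $\E[P]\le\OPT$. \qed

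\end{document}
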